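\documentclass[aps,pre,twocolumn,groupedaddress]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\q}{\mathbf{q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{The mean intensity decides whether $C_0$ speckle correlations equal
the fluctuations of local density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At weak disorder, the infinite-range correlation $C_0$ in the speckle of a
point source equals the normalized variance of the local density of states
(LDOS). We prove a formula that extends this relation to any strength of
disorder, for scalar or vector waves on a disordered periodic lattice of any
dimension. When waves are extended and absorption tends to zero, the intensity
correlation seen by large detectors is the product of the second moment of the
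LDOS and a factor determined by the mean intensity alone. The factor equals one
if the mean intensity diffuses, and the detected power then has the full
distribution of the LDOS. The underlying sum rule also holds in localized and
critical media. Under the usual scaling hypothesis, it implies that at the 3D
mobility edge the mean square displacement of the speckle's center of mass is
$1/6$ of its mean square radius.
\end{abstract}
\maketitle

The local density of states (LDOS) fixes the power that a point source delivers
to the medium around it. It sets the lifetime of an excited molecule and the
brightness of a driven dipole. In a random medium it varies from one realization
to the next \cite{mirlin}, and these variations have been measured with embedded
emitters \cite{biro}. A source that happens to be bright illuminates every
receiver more strongly. The LDOS should therefore leave a trace in the speckle
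pattern at arbitrarily large distances.

Such a trace is the $C_0$ correlation \cite{shapiro,maynard}. It differs from
$C_1$, $C_2$ and $C_3$ \cite{feng} by its infinite range, and it has been
observed with ultrasound on both sides of the Anderson transition \cite{hild}.
Van Tiggelen and Skipetrov \cite{vts} showed that $C_0$ equals the normalized
variance of the LDOS. They treated scalar waves in weak 3D disorder, and assumed
both diffusion and that these four classes exhaust the intensity correlation.
Caz\'e, Pierrat and Carminati \cite{caze} obtained the equality in any regime
from energy conservation, by defining $C_0$ as the correlation averaged over
\emph{both} receivers. That leaves open what two separate detectors see.
Rigorous control of the pattern in a single sample has so far needed weak
disorder \cite{bdh,gao}. The strongest result is due to Gao \cite{gao}, who
builds on the recent proof of extended states \cite{openai} and describes the
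argument as awaiting independent verification. For scalar waves in 3D, with weak
box disorder and near the band edge, the coarse-grained intensity tends to the
LDOS times a deterministic diffusion profile. This implies the equality in that
model.

Our purpose is to determine the correlation without a small parameter and
without any assumption on transport. The answer turns out to involve only the
LDOS and the \emph{mean} intensity.

We consider an infinite lattice in $d$ dimensions with $n$ sites per unit cell,
and the wave operator $H=H_0+V$. A site $x$ specifies a cell and a component,
for instance a polarization. Only the cell enters in distances and phases. We
assume the following.
\begin{enumerate}
\item $H_0$ is real, symmetric, periodic and of finite range. Any two sites are
connected by a chain of neighbors, that is, of pairs with $H_0(x,y)\neq0$.
\item The real numbers $V_x$ are independent. Their probability densities
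$\mu_x$ are periodic in $x$, bounded, and continuous except at finitely many
points.
\end{enumerate}
The Green's function is $G=(H-E-i\eta)^{-1}$. For classical waves, $H_0$
discretizes $-\nabla^2$ or $\nabla\times\nabla\times$, the dielectric constant
enters through $E-V_x=\varepsilon(x)\omega^2/c^2$, and
$\eta=\varepsilon_a\omega^2/c^2$ is a uniform absorption. Gaussian white noise,
box disorder and disordered photonic crystals are included, at any strength.

A source at $r$ produces the intensity $I(r,x)=|G(r,x)|^2$. Up to a constant, the
LDOS is $\rho_\eta(r)=\im G(r,r)$. We describe the speckle by
\begin{equation}\label{W}
W_r(\q)=\eta\sum_x e^{i\q\cdot(x-r)}I(r,x),\quad
p_r(\q)=\frac{W_r(\q)}{\rho_\eta(r)} .
\end{equation}
Energy conservation reads $W_r(0)=\rho_\eta(r)$. Thus $p_r$ describes the shape
of the pattern, and $|p_r|\le1$. Brackets denote the ensemble average, and an
overline includes a further average over the $n$ source sites of a cell. With
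$\nu=\lim_{\eta\downarrow0}\overline{\rho_\eta}$ we put
\begin{equation}\label{Delta}
\phi(\q,\eta)=\frac{\overline{W(\q)}}{\nu},\qquad
\Delta=\phi-\eta\frac{\partial\phi}{\partial\eta}-\phi^2 .
\end{equation}
Both functions are real by reciprocity, and both depend on the mean intensity
only.

We call $E$ \emph{regular} if $\nu>0$ and $E$ avoids a set of zero Lebesgue
measure specified in Appendices \ref{appA} and \ref{appB}. At a regular energy,
$\rho(r)=\lim_{\eta\downarrow0}\rho_\eta(r)$ exists almost surely. Either it is
almost surely positive at all sites, and we call $E$ \emph{extended}, or it
almost surely vanishes at all sites, as in a localized medium. We prove two
statements in these appendices.

(I) \emph{At every regular energy, extended or not,}
\begin{equation}\label{sum}
\overline{\rho_\eta\,|p(\q)-\phi|^2}=\nu\,\Delta(\q,\eta)+o(1)
\end{equation}
\emph{as $\eta\downarrow0$, uniformly in $\q$.}

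(II) \emph{At every regular extended energy, for every source $r$ and every
integrable function $F$ of the disorder,}
\begin{align}
\langle F\,p_r(\q)\rangle&=\langle F\rangle\,\phi+o(1),\label{first}\\
\langle F\,|p_r(\q)|^2\rangle&=\langle F\rangle\,(\phi^2+\Delta)+o(1)
\label{second}
\end{align}
\emph{as $\eta$ and $\q$ tend to zero in any way.}

The sum rule (\ref{sum}) expresses the fluctuations of the shape, a four-field
quantity, through a two-field quantity. Statement (II) says that the first two
moments of the shape forget the surroundings of the source.

Let $E$ be extended, and suppose that $\rho_\eta(r)\to\rho(r)$ in mean square.
This is the condition under which
\begin{equation}
\mathcal{V}=\mathrm{Var}[\rho(r)]/\langle\rho(r)\rangle^2
\end{equation}
is finite and is reached by letting the absorption vanish. We choose $F=\rho(r)$
and $F=\rho(r)^2$ in (II). As long as $\phi$ stays away from zero, we obtain our
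main result:
\begin{align}
\frac{\langle W_r(\q)W_r(0)\rangle}{\langle W_r(\q)\rangle\langle W_r(0)\rangle}
&=1+\mathcal{V}+o(1),\label{cross}\\
\frac{\langle|W_r(\q)|^2\rangle}{|\langle W_r(\q)\rangle|^2}
&=(1+\mathcal{V})\Big(1+\frac{\Delta}{\phi^2}\Big)+o(1).\label{main}
\end{align}
By Fourier superposition, Eq.~(\ref{cross}) holds for any large smooth detector
that collects a finite fraction of the mean power. Its correlation with the total
power is $\mathcal{V}$, whatever the law of transport. Equation (\ref{main}) is
the Fourier transform of $\sum_x\langle I(r,x)I(r,x+s)\rangle$, and so contains
all classes of correlation at once. It reduces to $1+\mathcal{V}$ if and only if
$\Delta\to0$.

The mean intensity is diffusive if, for all $\kk$,
\begin{equation}\label{diff}
\phi(\sqrt\eta\,\kk,\eta)\to\frac{1}{1+\kk\cdot D\kk/2}
\end{equation}
with a positive definite tensor $D$. Let $P$ be the probability density with
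this Fourier transform. A detector with a bounded continuous profile $f$ records
\begin{equation}
W_r[f]=\eta\sum_x f\big(\sqrt\eta\,(x-r)\big)I(r,x).
\end{equation}
We show in Appendix \ref{appC} that Eq.~(\ref{diff}) forces $\Delta\to0$, with
the following consequence.

(III) \emph{At every regular extended energy where Eq.~(\ref{diff}) holds,}
\begin{equation}\label{law}
\Big\langle\Big|W_r[f]-\rho(r)\int fP\Big|\Big\rangle\to0 .
\end{equation}
\emph{If $\rho_\eta(r)$ converges in $L^m$, $1\le m<\infty$, the convergence
(\ref{law}) also holds in $L^m$.}

For $m=2$ and any two detectors with nonzero mean signals, however far apart,
this gives
\begin{equation}\label{C0}
C_0\equiv\lim_{\eta\downarrow0}
\frac{\langle W_r[f]\,W_r[h]\rangle}{\langle W_r[f]\rangle\langle W_r[h]\rangle}-1
=\mathcal{V}.
\end{equation}
The relation of Ref.~\cite{vts} thus follows from diffusion of the mean intensity
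alone. It needs neither weak disorder nor a classification of diagrams, and it
covers the vector waves and bandgap materials left open there. Since
Eq.~(\ref{law}) holds realization by realization, it applies jointly to any
finite set of sources, energies and detectors. The joint distribution of the
normalized signals tends to that of the corresponding values of the LDOS.

Diffusion is also necessary, within the class of scaling laws. Suppose that
\begin{equation}\label{scal}
\phi(\eta^{1/z}\kk,\eta)\to Y(\kk),\qquad 0\le 1/z<\infty,
\end{equation}
where $Y$ is the Fourier transform of a probability distribution with a finite,
nonzero second moment. Then (Appendix \ref{appC})
\begin{equation}\label{DY}
\Delta(\eta^{1/z}\kk,\eta)\to Y+\frac1z\,\kk\cdot\nabla Y-Y^2 .
\end{equation}
This vanishes identically only if $z=2$ and $Y$ is a diffusion pole. In every
other case, Eq.~(\ref{sum}) shows that the pattern is \emph{not} the LDOS times a
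fixed profile. A localized medium has $1/z=0$ and $\Delta\to Y(1-Y)$.

A simple measure of this failure is the center of mass $\mathbf{X}$ of the
rescaled pattern, measured from the source. Weighting each realization by the
power it emits, we find that in the scaling limit
\begin{equation}\label{cm}
\frac{\text{mean of }|\mathbf{X}|^2}{\text{mean square radius}}
=\frac12-\frac1z .
\end{equation}
The ratio is $0$ for diffusion and $1/2$ for localization. A mobility edge is a
single energy and need not be regular. However, for uniformly continuous $\mu_x$,
such as Gaussians, Eq.~(\ref{sum}) holds at \emph{every} energy where
$0<\nu<\infty$ and $\rho_\eta\to0$ in probability. Scaling theory asserts this
behavior at the mobility edge, together with Eq.~(\ref{scal}) for $z=d$
\cite{mirlin,scaling}. Under these hypotheses the ratio (\ref{cm}) is $1/6$ in
3D, independent of the multifractal exponents.

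Equation (\ref{sum}) has several relatives. For a classical reversible random
walk in a stationary environment \cite{kv}, it is an immediate consequence of the
Markov property, which waves lack. Products of two intensities divided by the
LDOS occur in the theory of local partial densities of states \cite{butt}. The
closest result is the flow equation of Ref.~\cite{gao} (its Proposition 3), where
a weighted variance of the profile accompanies the $\eta$ derivative of the mean.
Its remainder is controlled by four quantitative estimates derived at weak
disorder. We use none of them. Our tools are the variation of a single $V_x$
\cite{sw,jl} and the spectral theorem for covariant operators \cite{bgks}.

The results have limits. They concern lattices and detectors that are large
compared to the unit cell, and we do not treat two point receivers. The errors
tend to zero, but we obtain no rate. Statements (I) and (II) are unconditional,
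whereas Eqs.~(\ref{diff}) and (\ref{scal}) and the mean square convergence of the
LDOS are hypotheses where they are used.

In conclusion, LDOS fluctuations multiply the long-range intensity correlation
throughout the extended phase. Everything else is contained in one function
$\Delta$, which can be read off from the way the mean intensity depends on
absorption. It vanishes for diffusion at any disorder, and it measures the
fluctuations of the shape of the speckle in critical and localized media.

\appendix
\section{}\label{appA}

Here we derive an exact identity for three Green's functions, and prove (I) at
energies that are not extended.

A bounded random operator is \emph{covariant} if translating the disorder
translates the operator. For such operators $\tau(A)=\overline{A(r,r)}$ is a
trace, and $|\tau(AB)|\le\|A\|_2\|B\|_2$ with $\|A\|_2^2=\tau(A^*A)$ \cite{bgks}.
Since $G$ is symmetric, $\Lambda=\eta G^*G$ is a real positive matrix with
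entries $\im G(x,y)$. We put $w=E+i\eta$ and
$G_\q^*(x,y)=e^{i\q\cdot(x-y)}G^*(x,y)$. Then
$\|G\|_2^2=\|G_\q^*\|_2^2=\overline{\rho_\eta}/\eta$.

Fix a site $x$, and let $G^D$ be the Green's function with $x$ deleted, extended
by zero. The Schur formula gives
\begin{equation}\label{schur}
G(v,v')=G^D(v,v')+g\,u(v)u(v'),\quad g=\frac1{V_x-\Sigma},
\end{equation}
where $u(x)=1$, and $G^D$, $u$ and $\Sigma$ do not depend on $V_x$. With
$\Gamma=\im\Sigma$, energy conservation gives
\begin{equation}\label{Gam}
\rho_\eta(x)=\Gamma|g|^2,\qquad\Gamma=\eta\sum_v|u(v)|^2 .
\end{equation}
In particular $p_x(\q)$ does not depend on $V_x$.

The functions $G(x,y)$ and $\Sigma-c$ are linear combinations of Herglotz
functions of $w$. Such a function has finite boundary values at almost every $E$.
They are nonzero at almost every $E$ unless the function vanishes identically
\cite{duren}. For neighbors, $w^2G(x,y)\to-H_0(x,y)\ne0$ as $w\to i\infty$. By
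Fubini's theorem, for almost every $E$ the limit $\nu$ exists and the following
holds almost surely. All quantities in Eq.~(\ref{schur}) have finite limits as
$\eta\downarrow0$, the limits of $g$ and of $u(y)$ for neighbors $y$ are nonzero,
and the limit of $\Sigma$ is not a discontinuity point of $\mu_x$. We require
this of a regular energy.

For any complex number $\beta$,
\begin{equation}\label{aff}
\im(g\beta)=|g|^2\big[(V_x-\re\Sigma)\,\im\beta+\Gamma\,\re\beta\big].
\end{equation}
If $\Gamma>0$ and $\beta\ne0$, this vanishes for at most one value of $V_x$. Take
$\eta=0$ and $\beta=u(y)$. Then $\rho(x)>0$ implies, almost surely,
\begin{equation}\label{nonzero}
\Lambda(x,y)\ne0\quad\text{for all neighbors $y$ of $x$}.
\end{equation}
As $\Lambda(x,y)^2\le\rho(x)\rho(y)$, positivity spreads to all sites. By
ergodicity it has probability zero or one. This is the dichotomy stated in the
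text, which is known \cite{jl,gao}.

The average of $\rho_\eta(x)$ over $V_x$ is at most $\pi\|\mu_x\|_\infty$, and
$\rho_\eta\le1/\Gamma$. The contribution to $\langle\rho_\eta\rangle$ from
$\rho_\eta>K$ is therefore at most
$\pi\|\mu_x\|_\infty\mathrm{Prob}(\Gamma<1/K)$. At an extended energy,
$\rho_\eta$ is thus uniformly integrable and converges to $\rho$ in $L^1$.

We now introduce the covariant operator
\begin{equation}
N=\eta^2\,G\,G_\q^*\,G .
\end{equation}
We have $\partial_\eta I(r,x)=-2\,\im[G^2(r,x)G^*(r,x)]$. The kernel in brackets
is symmetric, so after averaging only the cosine part of its Fourier transform
survives. Hence
\begin{equation}\label{tauN}
2\,\im\tau(N)=-\eta^2\partial_\eta(\nu\phi/\eta)=\nu(\phi^2+\Delta).
\end{equation}
On the other hand, inserting Eq.~(\ref{schur}) in all three factors gives
\begin{equation}
N(x,x)=g^2b+g^2g^*\,\Gamma^2|p_x|^2 ,
\end{equation}
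where $b=\eta^2\sum_{v,v'}u(v)e^{i\q\cdot(v-v')}G^{D*}(v,v')u(v')$. The bound
$\|G^D\|\le1/\eta$ gives $|b|\le\Gamma$. Using $\Gamma gg^*=(g-g^*)/2i$, we find
\begin{equation}\label{key}
\frac{N(x,x)}{\rho_\eta(x)}=\frac i2|p_x|^2+\frac{g}{g^*}\,a,\qquad
a=\frac b\Gamma-\frac i2|p_x|^2 .
\end{equation}
Here $a$ does not depend on $V_x$, and $|a|\le3/2$.

Expanding the square in Eq.~(\ref{sum}) shows that (I) is equivalent to
\begin{equation}\label{Iequiv}
\overline{\rho_\eta|p|^2}=\nu(\phi^2+\Delta)+o(1).
\end{equation}
We multiply Eq.~(\ref{key}) by $\rho_\eta(x)$, average first over $V_x$, and use
Eq.~(\ref{tauN}). For all $E$, $\eta$ and $\q$, the two sides of
Eq.~(\ref{Iequiv}) then differ by at most $3\,\overline{e(\Sigma)}$, where
\begin{equation}
e(\Sigma)=\Gamma\Big|\int\frac{\mu_x(V)\,dV}{(V-\Sigma)^2}\Big|
=\Big|\int\frac{\mu_x(\re\Sigma+\Gamma t)\,dt}{(t-i)^2}\Big| .
\end{equation}
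The function $e$ is bounded. Since $\int dt\,(t-i)^{-2}=0$, it tends to zero when
$\Sigma$ approaches a real continuity point of $\mu_x$. This happens almost
surely at a regular energy that is not extended, which proves (I) there.

If $\mu_x$ is uniformly continuous, it also vanishes at infinity. Then
$e(\Sigma)\to0$ whenever $\Sigma$ leaves the compact subsets of the open upper
half plane. By Eq.~(\ref{Gam}), this occurs in probability if $\rho_\eta\to0$ in
probability. That proves the version of (I) used at the mobility edge.

\section{}\label{appB}

We next prove (II), and (I) at extended energies. The task is to show that the
term $a$ in Eq.~(\ref{key}) averages to zero.

We begin with a property of almost every energy. Let $F$ run over the indicators
of events that place finitely many $V_v$ in intervals with rational end points.
An integrable variable orthogonal to all these $F$ vanishes. Let $\mathcal{A}$
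consist of the identity and of the covariant operators whose only nonzero entries
are $A(x,y)=F$ and its translates, for some $x$, $y$ and $F$. This set is
countable, and $n\tau(AB)=\langle FB(y,x)\rangle$.

Left and right multiplication by $H$ are commuting self-adjoint operators for the
norm $\|\cdot\|_2$. For $A,B\in\mathcal{A}$ there is thus a finite complex measure
$m$ with
\begin{equation}\label{meas}
\tau\big(Af(H)Bh(H)\big)=\int f(\lambda)h(\lambda')\,dm(\lambda,\lambda').
\end{equation}
Let $m'$ be the absolute value of the part of $m$ with $\lambda\ne\lambda'$. For
$\gamma=1,\frac12,\frac13,\dots$, Fatou's theorem shows that
\begin{equation}\label{dg}
d_\gamma(E)=\lim_{\eta\downarrow0}\int
\frac{\gamma^2\,dm'}{\gamma^2+(\lambda-\lambda')^2}
\Big[\frac{\eta}{|\lambda-w|^2}+\frac{\eta}{|\lambda'-w|^2}\Big]
\end{equation}
exists for almost every $E$. It decreases as $\gamma\to0$, and its integral over
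$E$ tends to zero because $m'$ gives no weight to the diagonal. So
$d_\gamma(E)\to0$ for almost every $E$. It follows that
\begin{equation}\label{off}
\eta\int\frac{dm'}{|\lambda-w|\,|\lambda'-w|}\to0 .
\end{equation}
Indeed, the region $|\lambda-\lambda'|\le\gamma$ contributes at most $d_\gamma(E)$
in the limit. In the remaining region one denominator exceeds $\gamma/2$, and
dominated convergence applies unless $E$ is an atom of a marginal of $m'$.

The diagonal part of $m$ contributes equally to $\tau(AGBG^*)$ and
$\tau(AG^*BG)$. In $\eta\tau(AGBG)$ it is integrated against
$\eta/(\lambda-w)^2$. This kernel has zero integral and is dominated by the
Poisson kernel, so the result tends to zero at Lebesgue points of the measure.
For almost every $E$ and all $A,B\in\mathcal{A}$, therefore,
\begin{align}
&\eta\,\tau(AGBG)\to0,\label{RR}\\
&\eta\,\tau(AGBG^*)-\eta\,\tau(AG^*BG)\to0 .\label{RA}
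\end{align}
Removing the null sets met above completes the definition of a regular energy.
From now on $E$ is regular and extended.

We now show that slow absorption samples the medium in proportion to the LDOS.
Let $\sigma\in\mathcal{A}$ be diagonal, and put $M_\eta=\eta G\sigma G^*$. Since
$|M_\eta(x,y)|^2\le\rho_\eta(x)\rho_\eta(y)$, these entries are uniformly
integrable. Any sequence $\eta\downarrow0$ has a subsequence along which they all
converge weakly in $L^1$ to a covariant Hermitian kernel $M$. The transpose of
$M_\eta$ is $\eta G^*\sigma G$. By Eq.~(\ref{RA}), $M$ is symmetric, and hence
\emph{real}.

Fix $x$ and $y$. Only finitely many entries $\sigma_v$ depend on $V_x$. Setting
them to zero changes $M_\eta(y,x)$ by a uniformly integrable term that tends to
zero almost surely, so it does not affect the limit. With this change,
Eq.~(\ref{schur}) gives
\begin{align}
M_\eta(y,x)&=h_\eta\Lambda(y,x)+g^*\beta_\eta,\label{Mdec}\\
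h_\eta&=\frac\eta\Gamma\sum_v\sigma_v|u(v)|^2,\nonumber\\
\beta_\eta&=\eta\sum_v(\sigma_v-h_\eta)\,G^D(y,v)\,u^*(v).\nonumber
\end{align}
Neither $h_\eta$ nor $\beta_\eta$ depends on $V_x$. Moreover $0\le h_\eta\le1$ and
$|\beta_\eta|^2\le\Gamma\,\im G^D(y,y)$. Consider the events on which this bound
and $1/\Gamma$ stay below a constant for all $\eta\le1$. They do not involve
$V_x$, and their probabilities tend to one as the constant grows. On each of
them we extract weak limits $h_x$ and $\beta$, which again do not depend on
$V_x$. There $g$ converges boundedly and $\Lambda(y,x)$ converges in $L^1$, so
\begin{equation}
M(y,x)=h_x\Lambda(y,x)+g^*\beta .
\end{equation}
As $M$ is real, $\im(g\beta^*)=0$ almost surely. Equation (\ref{aff}) forces
$\beta=0$.

Exchanging $x$ and $y$ gives $(h_x-h_y)\Lambda(x,y)=0$. By Eq.~(\ref{nonzero}),
$h_x=M(x,x)/\rho(x)$ is the same at all sites. By ergodicity it is not random.
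Since $\tau(M_\eta)=\tau(\sigma\Lambda)$, its value is
\begin{equation}
c_\sigma=\overline{\sigma\rho}/\nu
\end{equation}
for every subsequence. Thus $\eta\tau(\sigma G\sigma G^*)\to c_\sigma^2\nu$. For
$s=\sigma-c_\sigma$ this means
\begin{equation}\label{erg}
\eta\,\tau(sGsG^*)\to0,\qquad\eta\,\tau(s\Lambda s\Lambda)\to0,
\end{equation}
where the second limit follows from the first, from $\Lambda=(G-G^*)/2i$ and from
Eq.~(\ref{RR}).

We can now prove Eq.~(\ref{second}). Since
$\|GsG\|_2^2=\tau(s\Lambda s\Lambda)/\eta^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\tau(sN)|^2=\eta^4|\tau(GsG\,G_\q^*)|^2
\le\overline{\rho_\eta}\;\eta\,\tau(s\Lambda s\Lambda)\to0,
\end{equation}
uniformly in $\q$. Let $\sigma$ have the entry $F$ at $(r,r)$. Because
$N(r,r)/\rho_\eta(r)$ is bounded and $\rho_\eta\to\rho$ in $L^1$,
Eq.~(\ref{CS}) reads
\begin{equation}\label{weak}
\Big\langle F\rho(r)\Big[\frac{N(r,r)}{\rho_\eta(r)}-\frac{\tau(N)}{\nu}\Big]
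\Big\rangle\to0 .
\end{equation}
Take any sequence $(\eta,\q)$ with $\eta\downarrow0$. Pass to a subsequence along
which $\tau(N)/\nu\to c$, and $|p_r|^2$ and $a$ have weak-$*$ limits $Q$ and
$a_0$ in $L^\infty$. Equation (\ref{weak}) holds for all our indicators $F$, and
$\rho(r)>0$. Together with Eq.~(\ref{key}), it therefore yields
\begin{equation}
c=\frac i2\,Q+\frac{V_r-\Sigma^*}{V_r-\Sigma}\,a_0
\quad\text{almost surely}.
\end{equation}
None of $c$, $Q$, $a_0$ and $\Sigma$ depends on $V_r$, whereas the fraction is an
injective function of $V_r$ because $\Gamma>0$. Hence $a_0=0$, and $Q=2\,\im c$ is
not random. By Eq.~(\ref{tauN}), $Q=\lim(\phi^2+\Delta)$. The sequence was
arbitrary, so Eq.~(\ref{second}) holds for every integrable $F$, uniformly in
$\q$. The choice $F=\rho(r)$ gives Eq.~(\ref{Iequiv}) and completes the proof
of (I).

It remains to prove Eq.~(\ref{first}). Let $K=\eta GG_\q^*$, so that
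$K(r,r)=W_r(\q)$. Define the time average
\begin{equation}
s_\gamma=\gamma\int_0^\infty dt\,e^{-\gamma t}e^{iHt}s\,e^{-iHt}.
\end{equation}
It obeys $\|s_\gamma\|\le1$ and $s=s_\gamma-(i/\gamma)[H,s_\gamma]$. We have
$G_\q^*=(H_\q-w^*)^{-1}$ with an operator $H_\q$ such that
$\|H_\q-H\|=O(|\q|)$. Consequently
\begin{equation}
KH-HK=\eta(G-G_\q^*)-2i\eta K+K(H-H_\q).
\end{equation}
For bounded covariant $B$, Cauchy--Schwarz gives
$|\tau(BK)|\le\|B\|\,\overline{\rho_\eta}$ and
$|\eta\tau(BG)|\le\|B\|(\eta\overline{\rho_\eta})^{1/2}$, and likewise for
$G_\q^*$. Therefore
\begin{equation}
\tau([H,s_\gamma]K)=\tau\big(s_\gamma(KH-HK)\big)=O(\sqrt\eta+|\q|).
\end{equation}
For the other term we use
\begin{align}
|\tau(s_\gamma K)|^2&\le\overline{\rho_\eta}\,\tau(s_\gamma\Lambda s_\gamma),
\nonumber\\
\tau(s_\gamma\Lambda s_\gamma)&=\int\frac{\gamma^2}{\gamma^2+(\lambda-\lambda')^2}\,
\frac{\eta\,dm}{|\lambda-w|^2},
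\end{align}
where $m$ is the measure (\ref{meas}) for $A=B=s$. Its off-diagonal part is the
same as for $A=B=\sigma$, and contributes at most $d_\gamma(E)$ in the limit. Its
diagonal part contributes what it does to $\eta\tau(sGsG^*)$, which tends to zero
by Eqs.~(\ref{off}) and (\ref{erg}). Letting first $\eta,\q\to0$ and then
$\gamma\to0$, we obtain $\tau(sK)\to0$. This says that
$\langle F\rho(r)(p_r-\phi)\rangle\to0$ for all our indicators $F$. Every
weak-$*$ limit of $p_r-\phi$ thus vanishes, which is Eq.~(\ref{first}).

\section{}\label{appC}

Finally we derive the consequences of the scaling law (\ref{scal}). The functions
$\psi_\eta(t)=\phi(\eta^{1/z}\kk,t\eta)$ converge to $Y(t^{-1/z}\kk)$ for each
$t>0$. From $\partial_\eta G=iG^2$ and $\|G\|\le1/\eta$ we get
\begin{equation}
\sum_x|\partial_\eta^jI(r,x)|\le(j+1)!\,\eta^{-j-1}\rho_\eta(r).
\end{equation}
Hence $\psi_\eta''$ is uniformly bounded on $[\frac12,2]$, and the first
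derivatives converge as well. At $t=1$ this gives
$\eta\partial_\eta\phi\to-z^{-1}\kk\cdot\nabla Y$, which proves Eq.~(\ref{DY}).

For the pole (\ref{diff}), $\frac12\kk\cdot\nabla Y=Y^2-Y$, so $\Delta\to0$.
Conversely, suppose that the right side of Eq.~(\ref{DY}) vanishes identically,
and write $Y=1-\frac12\kk\cdot S\kk+o(k^2)$ with $S\ne0$. The order $k^2$ gives
$z=2$. Integrating along rays then gives $Y=1/(1+\kk\cdot S\kk/2)$.

If Eq.~(\ref{diff}) holds, (I) and the Cauchy--Schwarz inequality yield
\begin{equation}
\big\langle|W_r(\sqrt\eta\,\kk)-\rho_\eta(r)Y(\kk)|\big\rangle\to0
\end{equation}
for every $r$ and $\kk$. Dominated convergence and $\rho_\eta\to\rho$ in $L^1$
give Eq.~(\ref{law}) when $f$ has an integrable Fourier transform. The rescaled
mean patterns are tight by L\'evy's continuity theorem. Uniform approximation on
large balls therefore extends the result to all bounded continuous $f$. As
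$|W_r[f]|\le\|f\|_\infty\rho_\eta(r)$, convergence of $\rho_\eta(r)$ in $L^m$
implies that of $W_r[f]$. This proves (III).

To obtain Eq.~(\ref{cm}), weight realizations and source sites by
$\rho_\eta/\overline{\rho_\eta}$. The normalized pattern, rescaled by
$\eta^{1/z}$, is then a random probability distribution whose mean converges.
These random distributions are thus tight, and Eq.~(\ref{cm}) refers to any of
their limits in law, $\pi$. Its Fourier transform $\hat\pi$ has mean $Y$. By (I)
and Eq.~(\ref{DY}), the mean of $|\hat\pi|^2$ is
\begin{equation}
Y+\frac1z\kk\cdot\nabla Y=1-\Big(\frac12+\frac1z\Big)\kk\cdot S\kk+o(k^2).
\end{equation}
As $t\to0$, $(1-|\hat\pi(t\kk)|^2)/t^2$ tends to the variance of
$\kk\cdot\mathbf{x}$ under $\pi$. It is also bounded by this variance, which is
integrable. The mean variance is therefore $(\frac12+\frac1z)\kk\cdot S\kk$.
Subtracting it from the mean second moment $\kk\cdot S\kk$ leaves
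$(\frac12-\frac1z)\kk\cdot S\kk$ for the mean of $(\kk\cdot\mathbf{X})^2$. Summing
over the coordinate directions gives Eq.~(\ref{cm}).

\end{document}
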